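# Steering wave-fragments with faint light: Static programming of Physarum machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** A migrating plasmodium of *Physarum polycephalum* can be modelled as a wave-fragment in the light-sensitive Oregonator. Illuminated domains divert such fragments, but by angles that are hard to predict. We prove that, if recovery is slow enough, a motionless two-level pattern of light of arbitrarily small contrast $\delta$ steers a fragment precisely. We find the deflection caused by any bounded domain up to $O(\delta^2)$. We then show that two rails of light hold a fragment within $O(\sqrt\delta)$ of a prescribed route. The route may be infinitely long, may cross itself, and may have turning radius of the optimal order $1/\delta$. The size of the fragment is either tuned once, at launch, or regulated by uniform light.

## 1. Introduction

The plasmodium of *Physarum polycephalum* is a giant cell that avoids light. On a poor substrate it travels much like a wave-fragment in a sub-excitable Belousov–Zhabotinsky medium [2]. In a Physarum machine such fragments are the active zones, and programming the machine requires routing them.

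Adamatzky [1] showed, in experiments and in simulations of the two-variable Oregonator, that illuminated shapes divert, split and erase fragments. The turning operations LEFT and RIGHT were imprecise: a few experiments suggested an angle of $45^\circ\pm15^\circ$.

Better control has been obtained with stronger or moving signals. Fragments can be confined to channels with non-excitable walls [3]. Mihaliuk *et al.* [4] stabilised the size of a fragment by feedback. Sakurai *et al.* [5], in the work closest to our aim, steered it with a second feedback loop that applies a gradient of light across it. Open-loop signals that travel with a wave were designed in [6,7]. For a static heterogeneity, Nishiura and Teramoto [8] found a Snell-type law for spots near a drift bifurcation. Free fragments are understood in a sharp-interface model [9,10].

Three questions arise. By what angle does a given domain turn a fragment? Can faint static light produce any turn? Can it keep errors from accumulating on a long route? We answer them, with proofs, for the equations of [1]. The main result is Finding 5. We know of no earlier theorem that gives permanent guidance by a static pattern of arbitrarily small contrast.

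The fragment we construct is a planar analogue of the slow FitzHugh–Nagumo pulse [11]. Reduction to position and orientation [12,13] and response functions [14] are ideas from the theory of spiral waves. The new ingredient is a calculation showing that the inhibitor trail damps sideways oscillations.

## 2. Methods

We study, for $z=(x,y)\in\mathbb R^2$, the Oregonator
$$u_t=\frac1\epsilon\Big(u-u^2-(fv+\phi)\frac{u-q}{u+q}\Big)+D_u\Delta u,\qquad v_t=u-v .$$
Let $u=v=u_*>q$ be the rest state under uniform light $\phi_0>0$. Measure time in units of $\epsilon$, length in units of $\sqrt{D_u\epsilon}$, and $u,v$ from $u_*$. Then
$$u_t=\Delta u+F(u)-(fv+\phi-\phi_0)h(u),\qquad v_t=\epsilon(u-v),\tag{1}$$
$$h(u)=\frac{u+u_*-q}{u+u_*+q},\qquad F(u)=(u+u_*)(1-u-u_*)-\phi_*h(u),\qquad \phi_*=fu_*+\phi_0 .$$
Put $h_0=h(0)$, $m=-F'(0)$, $H(u)=\int_0^uh$ and $\mu=\sqrt\epsilon$. We assume that $\epsilon$ is sufficiently small and that

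**(H)** $F$ has two positive zeros $u_1<u_2$, $\ \int_0^{u_2}F>0$, and $fh_0<m$.

The values $f=1.4$, $q=0.022$, $\phi_0=0.0804$ of [1] satisfy (H). They give $0.038<u_*<0.039$ and $0.1336<\phi_*<0.135$. The signs of $F$ at $u+u_*=0.05,\,0.5,\,1$ are $-,+,-$. Since $h<1$, the integral exceeds $1/12-\phi_*/2>0$. Finally, $m=2q\phi_*/(u_*+q)^2-1+2u_*>0.65$, while $fh_0<0.4$.

The light is
$$\phi=\phi_0+\delta\,n(z)+d(t),$$
where $n$ is the indicator of a measurable set $S$, the *mask*. The term $d$ is an optional uniform *dimmer*. Solutions are mild solutions, and all those considered stay away from the pole of $h$.

Let $Z_\eta$ be the space of functions $w$ such that $e^{\eta x}w$ is bounded and uniformly continuous, with norm $\|w\|_\eta=\sup e^{\eta x}|w|$. We write $\|\cdot\|=\|\cdot\|_0$, $\langle w,w'\rangle=\int ww'\,dz$ and $\bar w(y)=\int w\,dx$. A function is *localised* if it is smooth and, for some $\nu>0$, it and all its derivatives are $O(e^{-\nu|z|})$. Estimates in terms of $\mu$ are uniform in $\epsilon$. In estimates in terms of $\delta$, the value of $\epsilon$ is fixed and constants may depend on it.

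## 3. Nuclei and waves

A *nucleus* is a positive decaying solution of $\Delta Q+F(Q)=0$. By [15] and (H), there is a radially decreasing, localised nucleus $Q<u_2$. It minimises $\int|\nabla w|^2$ over $w\ne0$ subject to $\int\mathcal F(|w|)=0$, where $\mathcal F(u)=\int_0^uF$.

Let $L_0=\Delta+F'(Q)$. For a bistable $F$ with simple zeros, Theorem 1 of [16] gives $\ker L_0=\operatorname{span}(Q_x,Q_y)$ under the following condition: for each $\lambda>1$, the function $uF'-\lambda F$ has exactly one zero in $(0,u_2)$, and it lies in $(u_1,u_2)$. The condition holds here. Indeed $(u+u_*+q)F=u(u-u_1)(u_2-u)$, so
$$\frac{uF'}F=1+\frac u{u-u_1}-\frac u{u_2-u}-\frac u{u+u_*+q}.$$
This is below 1 on $(0,u_1)$ and decreases strictly from $+\infty$ to $-\infty$ on $(u_1,u_2)$.

As $Q$ is a minimiser under one constraint, $L_0$ has at most one positive eigenvalue. As $Q_x$ changes sign, it has one. Call it $\lambda_*$; it is simple and has a positive eigenfunction. The rest of the spectrum, apart from 0, is bounded away from the closed right half-plane.

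These facts hold on $Z_0$ as on $L^2$. They persist on $Z_\eta$ and $Z_{2\eta}$ for small $\eta$, since conjugation by the weight is a small relatively bounded perturbation. Fix such an $\eta>0$, with $\eta^2<m-fh_0$ and with $4\eta$ below the decay rate of $Q$.

Define
$$M=\langle Q_x,Q_x\rangle,\qquad K(|z|)=f\langle H(Q),Q(\cdot+z)\rangle,\qquad k(s)=-K'(s)/K(0).$$
A convolution of radially decreasing functions is radially decreasing, so $k$ is a probability density on $(0,\infty)$. Let $k_1,k_2$ be its first two moments, and put $\tau=k_2/(3k_1)>0$.

**Finding 1.** *Under uniform light $\phi_0$, system (1) has a travelling fragment $\Phi(x-ct,y)$. The profile $\Phi=(U,V)$ is localised and even in $y$, and*
$$c=\mu\sqrt{K(0)/M}+O(\mu^2),\qquad |U-Q|+|V|\le C\mu\min(e^{-2\eta x},e^{-\epsilon|z|}).\tag{2}$$

*Proof.* Let $c/\mu$ range over a small fixed interval around $\sqrt{K(0)/M}$. Put
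$$R_\lambda w(x,y)=\frac\epsilon c\int_0^\infty e^{-(\lambda+\epsilon)s/c}\,w(x+s,y)\,ds .$$
Whenever the denominator is positive,
$$\|R_\lambda w\|_{\eta'}\le\frac{\epsilon\,\|w\|_{\eta'}}{\operatorname{Re}\lambda+\epsilon+c\eta'}.\tag{3}$$
With $U=Q+w$ and $V=R_0U$, the travelling-wave equations reduce to $(L_0+c\partial_x)w=\mathcal N(w)$, where
$$\mathcal N(w)=-cQ_x-[F(Q+w)-F(Q)-F'(Q)w]+fh(Q+w)R_0(Q+w).$$

Write $|w|_*=\sup e^{\epsilon|z|}|w|$. Consider the closed subset of $Z_{2\eta}$ of functions even in $y$ with
$$\langle w,Q_x\rangle=0,\qquad\|w\|_{2\eta}\le C_1\mu,\qquad|w|_*\le C_2\mu .$$
Map $w$ to the function $\tilde w$, even in $y$, determined together with a number $p$ by
$$(L_0+c\partial_x)\tilde w=\mathcal N(w)-pQ_x,\qquad\langle\tilde w,Q_x\rangle=0 .$$
Then $\|\tilde w\|_{2\eta}+|p|\le C\|\mathcal N(w)\|_{2\eta}$.

We have $|R_0Q|_*\le C\mu$ and $|R_0w|_*\le|w|_*/(1-c)$. By (3), also $|(h(Q)-h_0)R_0w|_*=O(\mu^2)$. Hence
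$$\|\mathcal N(w)\|_{2\eta}\le C\mu+O(\mu^2),\qquad|\mathcal N(w)|_*\le(C+fh_0C_2)\mu+O(\mu^2),$$
with $C$ independent of $C_1,C_2$. Next,
$$(m-\Delta-c\partial_x)\tilde w=(F'(Q)+m)\tilde w-\mathcal N(w)+pQ_x .$$
The operator on the left has a positive Green kernel of mass $1/m$, so
$$(m-o(1))|\tilde w|_*\le(C'+fh_0C_2)\mu+O(\mu^2),$$
with $C'$ also independent of $C_1,C_2$. Since $fh_0<m$, the set is invariant for large $C_1,C_2$ and small $\mu$. On it, $\mathcal N$ has Lipschitz constant $O(\mu)$ in $Z_{2\eta}$. So there is a unique fixed point, and it is continuous in $c$.

Pair the equation with $Q_x$ and use $(R_0Q)_x=(\epsilon/c)(R_0Q-Q)$. This gives
$$pM=-cM+f\langle H(Q)_x,R_0Q\rangle+O(\mu^2)=-cM+\epsilon K(0)/c+O(\mu^2).$$
Thus $p=0$ for some $c$ as in (2). Elliptic estimates and $V=R_0U$ give the decay of all derivatives. ∎

The linearisation at the fragment, acting on $Z_0^2$, is
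$$L=\begin{pmatrix}\Delta+c\partial_x+A&-fh(U)\\ \epsilon&c\partial_x-\epsilon\end{pmatrix},\qquad A=F'(U)-fVh'(U).$$
Let $\mathcal D_1=-\partial_x$, $\mathcal D_2=-\partial_y$, $\mathcal D_3=y\partial_x-x\partial_y$ and $e_j=\mathcal D_j\Phi$. Differentiating the travelling-wave equations gives $Le_1=Le_2=0$ and $Le_3=ce_2$. Superscripts $u,v$ denote components.

**Finding 2.** *The fragment has one unstable mode, and its only neutral modes are rigid motions. More precisely:*

1. *The spectrum of $L$ in $\operatorname{Re}\lambda\ge0$ consists of a simple eigenvalue $\lambda_0>0$, with eigenvector $e_0$, and the eigenvalue 0, with generalised eigenspace $\operatorname{span}(e_1,e_2,e_3)$. On the complementary invariant subspace, called stable, $e^{tL}$ decays exponentially.*
2. *The $e_j$ are localised. So are the dual functionals $\psi_0,\dots,\psi_3$ that vanish on the stable subspace. Moreover $\psi_2,\psi_3$ are odd in $y$, and $\langle\psi_0^u,h(U)\rangle\ne0$.*
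3. *In the norm of $L^1(e^{-\eta x}dz)$,*
$$\psi_3^u=-\frac{2}{Mk_1}Q_y+O(\mu),\qquad\psi_2^u=\tau\psi_3^u+O(\mu).\tag{4}$$

*Proof. Far field.* Write $L=L_\infty+B$, where $L_\infty$ has $-m,h_0$ in place of $A,h(U)$. The matrix $B$ has localised entries and a zero second row.

The semigroup $e^{tL_\infty}$ is convolution with a matrix of measures. It is dominated by the positive semigroup obtained by changing $-fh_0$ to $fh_0$. The generator of the latter acts on multiples of $e^{-\omega\cdot z}$ as
$$\begin{pmatrix}|\omega|^2-c\omega_1-m&fh_0\\ \epsilon&-c\omega_1-\epsilon\end{pmatrix}.$$
This matrix is stable for $\omega=(\eta,0)$ and for all sufficiently small $\omega$. So $e^{tL_\infty}$ decays exponentially on $Z_0^2$ and $Z_\eta^2$. For $\operatorname{Re}\lambda\ge0$, the kernel of $(\lambda-L_\infty)^{-1}$ has a finite exponential moment.

For $t>0$ the first column of the kernel of $e^{tL_\infty}$ consists of $L^1$ functions. By Arzelà–Ascoli, $e^{tL_\infty}B$ is compact, and by Duhamel's formula so is $e^{tL}-e^{tL_\infty}$. Thus $e^{tL}$ is quasi-compact [17, Sect. V.3]: its generator has only finitely many spectral points with $\operatorname{Re}\lambda\ge0$, they are eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complement.

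The operator $B$ maps $Z_0^2$ into $Z_0^2\cap Z_\eta^2$, and $(\lambda-L_\infty)^{-1}$ preserves this intersection. Hence all generalised eigenvectors with $\operatorname{Re}\lambda\ge0$ lie in $Z_\eta^2$. For the same reason, the resolvents of $L$ on the two spaces agree on the intersection when $\operatorname{Re}\lambda\geq0$ and both exist.

*Counting eigenvalues.* On $Z_\eta^2$, for $\operatorname{Re}\lambda\ge-c\eta/2$, eliminate the second component. This leaves
$$T(\lambda)=\Delta+c\partial_x+A-\lambda-fh(U)R_\lambda=L_0-\lambda+c\partial_x+O(\mu),$$
by (2) and (3). So $T(\lambda)$ is invertible unless $\lambda$ is within $C\mu$ of $\lambda_*$ or of 0. This elimination and the Lyapunov–Schmidt reductions below multiply by invertible analytic factors, so they preserve algebraic multiplicity.

Near $\lambda_*$ the same estimate holds on $Z_0$. It gives one simple, hence real, eigenvalue $\lambda_0$. The first component of its dual functional tends, after normalisation, to the positive eigenfunction of $L_0$. As $h(Q)>0$, we get $\langle\psi_0^u,h(U)\rangle\ne0$.

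Near 0 put $\lambda=c\zeta$, with $\zeta$ bounded and $\operatorname{Re}\zeta\ge-\eta/2$. On functions even in $y$ (take $j=x$) or odd in $y$ (take $j=y$), reduction to $\ker L_0$ gives
$$T(c\zeta)^{-1}=\frac{(Q_j+O(\mu))\otimes(Q_j+O(\mu))}{cM\,E_j(\zeta)}+O(1),\tag{5}$$
where $cM\,E_j(\zeta)=\langle T(c\zeta)Q_j,Q_j\rangle+O(\mu^2)$ and all remainders are analytic in $\zeta$.

Since $T(0)U_j=0$, we have $E_j(0)=0$. So we may replace $T(c\zeta)$ by $T(c\zeta)-T(0)$ in the formula for $E_j$. The quantity $f\langle H(Q)_j,Q_j(\cdot+(s,0))\rangle$ equals $-K''(s)$ for $j=x$ and $-K'(s)/s$ for $j=y$. Using (2), and integrating by parts when $j=x$, we find
$$E_x=-\zeta\Big(1+\int_0^\infty e^{-\zeta s}k(s)\,ds\Big)+O(\mu),$$
$$E_y=-\zeta\Big(1-\int_0^\infty\frac{1-e^{-\zeta s}}{\zeta s}\,k(s)\,ds\Big)+O(\mu).$$

Both integrals have modulus below 1 when $\operatorname{Re}\zeta\ge0$ and $\zeta\ne0$. Near 0 the two leading terms are
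$$-2\zeta+O(\zeta^2)\qquad\text{and}\qquad-\tfrac12k_1\zeta^2\big(1-\tau\zeta+O(\zeta^2)\big).$$
By Rouché's theorem, $E_xE_y$ has exactly three zeros in a small fixed disc $|\zeta|\le\zeta_0$, and no others with $\operatorname{Re}\zeta\ge0$. The vectors $e_1,e_2,e_3$ place all three at 0. This proves part 1.

*Localisation.* Set $\lambda_j=0$ for $j\ge1$. Then $\psi_j(\lambda_j-L_\infty)=\psi_jB$, with an extra term $-c\psi_3$ when $j=2$. So each $\psi_j$ is a pair of measures with a finite exponential moment. Up to that extra term,
$$(\Delta-c\partial_x+A-\lambda_j)\psi_j^u=-\epsilon\psi_j^v,\qquad(c\partial_x+\epsilon+\lambda_j)\psi_j^v=-fh(U)\psi_j^u .$$
The first equation gains a derivative and the second loses none. Iterating in exponentially weighted $L^1$ Sobolev spaces, with $j=2$ treated last, shows that $\psi_j$ is localised. The same argument applies to $e_0=(\lambda_0-L_\infty)^{-1}Be_0$. Parity follows from reflection symmetry.

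*Asymptotics.* On odd functions, the principal part of $c(c\zeta-L)^{-1}$ at $\zeta=0$ is
$$\zeta^{-2}e_2\otimes\psi_3+\zeta^{-1}(e_2\otimes\psi_2+e_3\otimes\psi_3).$$
The upper left entry of $c(c\zeta-L)^{-1}$ is $-cT(c\zeta)^{-1}$. Apply this entry to an odd test function $w$ and pair with $Q_y$. By (5) and Cauchy's formula on $|\zeta|=\zeta_0$, the result has principal part
$$\frac2{k_1}(\zeta^{-2}+\tau\zeta^{-1})\langle Q_y,w\rangle,$$
up to $O(\mu\|w\|_\eta)$ in each coefficient. Integration by parts and (2) give $\langle e_2^u,Q_y\rangle=-M+O(\mu)$ and $\langle e_3^u,Q_y\rangle=O(\mu)$. Comparing coefficients proves (4). ∎

## 4. Motion of fragments in presence of illumination

A mask changes the rest state as well as the fragment. Let $G=(m+fh_0-\Delta)^{-1}$ and $b_1=-h_0Gn$. With $d=0$, a stationary state $u=v=b$ satisfies
$$b=G\big[-\delta nh(b)+F(b)+mb-fb(h(b)-h_0)\big].$$
For small $\nu,\delta>0$, contraction in the norm $\sup e^{\nu\operatorname{dist}(z,S)}|b|$ gives a solution $b=\delta b_1+O(\delta^2)$ in that norm, uniformly in $S$.

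Let $g$ be the rigid motion that rotates by $\theta$ and then translates by $X$. If $(u-b,v-b)$ is uniformly close to a copy of $\Phi$, there is a locally unique $g$ such that
$$(u-b,v-b)\circ g=\Phi+w,\qquad\psi_1(w)=\psi_2(w)=\psi_3(w)=0 .$$
This follows from the implicit function theorem, after transferring $g$ onto the localised $\psi_j$. Write $w=ae_0+w^s$ with $w^s$ stable. We call $X$ the *position*, $\theta$ the *heading* and $a$ the *size error*.

Let $(c+\xi_1,\xi_2)$ be the components of $\dot X$ along and across the heading, and let $\xi_3=\dot\theta$. For any moving frame $g(t)$, Taylor expansion of (1) gives, in the weak sense,
$$w_t=Lw-\sum_{j=1}^3\xi_j\mathcal D_j(\Phi+w)+\big(\delta I(n\circ g)-d\,h(U)+\mathcal R,\ 0\big),\tag{6}$$
$$I(n)=(A+m)b_1-(h(U)-h_0)(n+fb_1).$$
Put $\chi=e^{-\nu\operatorname{dist}(X,S)}+e^{-\nu t}$ and $\sigma=\|w\|+|d|$. Both $\Phi$ and $b$ solve their own equations exactly, so the forcing at $w=d=0$ carries a factor $|\Phi|$. Hence, for small $\nu$ and $\sigma$,
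$$\|I(n\circ g)\|\le C\chi,\qquad\|\mathcal R\|\le C\big(\delta^2\chi+(\delta+\sigma)\sigma\big).$$

Define *response functions* $r_j$ by $\langle r_j,n\rangle=\langle\psi_j^u,I(n)\rangle$, that is,
$$r_j=-(h(U)-h_0)\psi_j^u-h_0G\big[(A+m-f(h(U)-h_0))\psi_j^u\big].$$
They are localised, and $r_2,r_3$ are odd in $y$. Introduce the radial function
$$J=\frac2{Mk_1}(1-fh_0G)H(Q).$$
Then, in $L^1((1+|x|)dz)$,
$$r_3=J_y+O(\mu),\qquad r_2=\tau J_y+O(\mu).\tag{7}$$
To see this, note from (2) that $(1+|x|)(|A+m|+|h(U)-h_0|)\le Ce^{-\eta x}$. We may therefore substitute (4), and then replace $\Phi$ by $(Q,0)$, at a cost $O(\mu)$. The identity $(F'(Q)+m)Q_y=(m-\Delta)Q_y$ yields (7).

The function $\overline{H(Q)}$ is largest at 0, and the kernel of $fh_0G$ is positive with mass below 1. So $\bar J(0)>0$.

**Finding 3.** *Let $\delta$ be small. Take any mask, any initial position and heading, and $\|w^s(0)\|\le\delta$. The fragment can be kept for all $t\ge0$ in either of two ways:*

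- *(a) with $d\equiv0$, for a suitable initial size error $a(0)=O(\delta)$;*
- *(b) for every $|a(0)|\le\delta$, by resetting $d$ to a fixed multiple of $a$ at regular intervals.*

*In both cases, for some $\nu>0$ and with constants independent of the mask,*
$$\|w\|+|d|+|\xi|\le C\delta\chi,\qquad\xi_j=\delta\langle r_j,n\circ g\rangle+O(\delta^2\chi)\quad(j=2,3).\tag{8}$$

We call these fragments *sustained*.

*Proof.* Choose a period $t_0$ such that $e^{\lambda_0t_0}\ge2$ and $e^{t_0L}$ has norm at most $1/4$ on the stable subspace. Choose $\nu$ so small that $\chi$ changes by a factor of at most $4/3$ in a period during which $X$ moves at most $2ct_0$.

Start a period with $\sigma$ small, and hold $d$ constant. Use the frame that moves straight ahead, so that $\xi=0$, and call the perturbation in this frame $\hat w$. Duhamel's formula and Gronwall's inequality give $\|\hat w\|\le C(\sigma+\delta\chi)$ throughout the period, and
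$$\hat w(t_0)=e^{t_0L}w-d\int_0^{t_0}e^{sL}(h(U),0)\,ds+O\big(\delta\chi+(\delta+\sigma)\sigma\big).$$

The true frame differs by a motion $g_1$ within $O(\|\hat w\|)$ of the identity. The perturbation $w_+$ in the true frame satisfies
$$w_+\circ g_1^{-1}=\hat w-(\Phi\circ g_1^{-1}-\Phi).$$
The bracket lies in $\operatorname{span}(e_1,e_2,e_3)$ up to $O(\|\hat w\|^2)$. Composition with $g_1$ preserves the norm, and it changes $e_0$ (uniformly) and each $\psi_j$ (in $L^1$) by $O(\|\hat w\|)$. So the change of frame alters the size error and the norm of the stable part only by $O(\|\hat w\|^2)$. At the end of the period, therefore,
$$a_+=e^{\lambda_0t_0}a-pd+O\big(\delta\chi+(\delta+\sigma)\sigma\big),$$
$$\|w_+^s\|\le\tfrac14\|w^s\|+C|d|+O\big(\delta\chi+(\delta+\sigma)\sigma\big),$$
where $p=\langle\psi_0^u,h(U)\rangle(e^{\lambda_0t_0}-1)/\lambda_0\ne0$.

For (b), set $d=e^{\lambda_0t_0}a/p$. For large $C'$, the quantity $\mathcal S=\|w^s\|+C'|a|$ obeys $\mathcal S_+\le\mathcal S/2+C\delta\chi$ while it is small. So $\mathcal S\le\Lambda\delta\chi$ at all multiples of $t_0$, by induction, for a large constant $\Lambda$.

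For (a), consider the box $|a|,\|w^s\|\le\Lambda\delta\chi$, with $\Lambda$ large and then $\delta$ small. From any point of the box, the bound on $w^s$ holds again a period later. If $a=\pm\Lambda\delta\chi$, then $\pm a_+>\Lambda\delta\chi_+$.

Suppose a compact interval of values of $a(0)$ has stayed in the box for $i$ periods and is mapped onto $[-1,1]$ by the continuous function $a/(\Lambda\delta\chi)$. The intermediate value theorem gives a compact subinterval with the same properties for $i+1$ periods. Take $a(0)$ in the intersection of these nested intervals.

In both cases $\|w\|+|d|\le C\delta\chi$ at all times. The frame $g(t)$ is locally Lipschitz, because pairings of the solution with localised functions are. Test (6) with $\psi_j$, $j=1,2,3$, using $\psi_j(w)=\psi_j(Lw)=0$:
$$\xi_j=\delta\langle r_j,n\circ g\rangle-d\,\langle\psi_j^u,h(U)\rangle+O(|\xi|\,\|w\|+\delta^2\chi).$$
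For $j=2,3$ the term with $d$ vanishes by parity. This gives (8). ∎

Thus the dimmer does not enter the steering law at first order.

## 5. Diverting fragments

**Finding 4.** *Fix a bounded mask $S$. Launch a sustained fragment from $(-\ell,0)$ with heading 0, where $\delta^{-1/2}\le\ell\le\delta^{-1}$. As $t\to\infty$, $(u-b,v-b)$ approaches a freely travelling fragment with heading*
$$\alpha=\frac\delta c\int_S\bar r_3(y)\,dx\,dy+O(\delta^2).\tag{9}$$
*Here $\bar r_3=\bar J'+O(\mu)$ in $L^1(\mathbb R)$.*

*Proof.* While $|\theta|\le1/2$ we have $\dot X_1\ge c/2$. Hence $\int\chi\,dt\le C$, and (8) gives $|\theta|\le C\delta$. These bounds therefore hold for all time, and $\dot X_1=c+O(\delta)$. Since $\chi$ eventually decays exponentially, $w\to0$, $\theta\to\alpha$, and $X-ct(\cos\alpha,\sin\alpha)$ converges.

While $X_1\le0$, (8) gives $|\theta|\le C\delta e^{-\nu|X_1|}+C\delta^2$. As $\dot X_2=O(|\theta|+\delta\chi)$ and $\ell\delta\le1$, it follows that $|X_2|\le C\delta(1+|X_1|)$ throughout. So
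$$\langle r_3,n\circ g\rangle=\int_Sr_3(x-X_1,y)\,dz+O\big(\delta(1+|X_1|)e^{-\nu|X_1|/2}\big).$$
Integrate the equation for $\xi_3$ using $dt=(1+O(\delta))\,dX_1/c$. The missing range $X_1<-\ell$ contributes an exponentially small amount. This proves (9), and the last claim follows from (7). ∎

To first order, a domain acts only through the lengths of its chords parallel to the motion. For the rectangle $[0,l_1]\times[0,l_2]$,
$$\alpha=-\frac{\delta l_1}c\big(\bar J(0)-\bar J(l_2)+O(\mu)\big)+O(\delta^2).$$
For large $l_2$ this is a turn away from the light, as observed in [1].

## 6. Guiding fragments with rails of light

A single faint obstacle gives only a small turn. To obtain large turns without accumulating errors, we use a mask that corrects the motion.

Let $n_0(y)$ be the indicator of two straight rails $y_1<|y|<y_2$. A fragment with lateral offset $Y$ and heading $\beta$ feels
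$$P_j(Y,\beta)=\int r_j(z)\,n_0(Y+x\sin\beta+y\cos\beta)\,dz,\qquad j=2,3 .$$
These functions are smooth, and odd in $(Y,\beta)$. We claim that $y_1,y_2$ can be chosen so that
$$\partial_YP_3(0,0)<0,\qquad\Gamma:=-\partial_YP_2(0,0)-\partial_\beta P_3(0,0)>0.\tag{10}$$
The first inequality gives a restoring force, and the second gives damping.

At the origin,
$$\partial_YP_j=2\big[\bar r_j(y_1)-\bar r_j(y_2)\big],\qquad\partial_\beta P_3=2\big[\overline{xr_3}(y_1)-\overline{xr_3}(y_2)\big].$$
By (7), and because $J$ is even in $x$, the functions $\bar r_3,\bar r_2,\overline{xr_3}$ are within $O(\mu)$ of $\bar J',\tau\bar J',0$ in $L^1(\mathbb R)$. Also $\bar J(0)>0$, and $\bar J,\bar J'$ vanish at infinity. So there are two intervals in $(0,\infty)$, the first to the left of the second, such that the supremum of $\bar J'$ on the first is below its infimum on the second. Each interval contains a point where all three errors are $O(\mu)$. Take these points as $y_1,y_2$. Since $\tau>0$, (10) holds for small $\epsilon$.

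Fix $\vartheta\in(0,1/2]$. A *route* is a $C^3$ unit-speed curve $\gamma(s)$, starting at $s=0$ and of finite or infinite length, with left normal $N$ and curvature $\kappa$, which satisfies two conditions.

**(R1)** $|\kappa|\le\kappa_0\delta$ and $|\kappa'|\le\kappa_0\delta^2$.

**(R2)** There is a set $\Sigma$ of parameter values, at least $1/\delta$ apart and including the ends, with the following property. For each $s$, put $\rho(s)=\vartheta\min(1/\delta,\operatorname{dist}(s,\Sigma))$. Then the open disc of radius $\rho(s)$ about $\gamma(s)$ meets the curve only in the arc $\gamma([s-2\rho,s+2\rho])$.

The set $\Sigma$ accommodates crossings.

For small $\kappa_0$, (10) lets us define a small offset $y_0(s)$ by $\delta P_3(y_0(s),0)=c\kappa(s)$. It satisfies $|y_0|\le C\kappa_0$ and $|y_0'|\le C\kappa_0\delta$. The *rails* of the route are
$$S=\{\gamma(s)+yN(s):\ y_1<|y+y_0(s)|<y_2\}.$$
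Write $X=\gamma(s)+YN(s)$, with $s$ continuous in time, and let $\beta$ be the heading measured from the tangent $\gamma'(s)$.

**Finding 5.** *There are $\kappa_0,\delta_0,C>0$, depending only on $\vartheta$ and the medium, with the following property. Let $0<\delta<\delta_0$, and illuminate the rails of any route with contrast $\delta$. Every sustained fragment launched with $|Y|\le\sqrt\delta$ and $|\beta|\le\delta$ satisfies*
$$|Y|\le C\sqrt\delta,\qquad|\beta|\le C\delta,\qquad|\dot s-c|\le C\delta$$
*until the route ends, and for all time if it does not end.*

*Proof.* Let $\Lambda$ be large, and put $\kappa_0=\Lambda^{-2}$ and $\delta_0=\Lambda^{-6}$. Work on the maximal time interval on which $|Y|\le\Lambda\sqrt\delta$ and $|\beta|\le\Lambda\delta$. All constants below are independent of $\Lambda$. The kinematic equations are
$$(1-\kappa Y)\dot s=(c+\xi_1)\cos\beta-\xi_2\sin\beta,$$
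$$\dot Y=(c+\xi_1)\sin\beta+\xi_2\cos\beta,\qquad\dot\beta=\xi_3-\kappa\dot s .$$
By (8), $\dot s=c+O(\delta)$.

*Straightening the rails.* In the frame of the fragment, consider the disc $|z|\le\rho(s)-C$. By (R2), only the rails of the local arc enter it. By (R1), their edges deviate by $O(\delta(1+|z|^2))$ from those of straight rails parallel to $\gamma'(s)$ with offset $y_0(s)$. Since $r_j$ is localised, this changes $\langle r_j,n\circ g\rangle$ by $O(\delta)$. The outside of the disc contributes $O(e^{-\nu\rho(s)})$. Hence (8) becomes
$$\xi_j=\delta P_j(y_0+Y,\beta)+O(\omega),\qquad\omega=\delta^2+\delta e^{-\nu\rho(s)}\qquad(j=2,3).$$
By the spacing of $\Sigma$, the integral of $\omega$ over any time interval of length $1/\delta$ is $O(\delta)$.

*Reduction to an oscillator.* Put $W=c\beta+\delta P_2(y_0+Y,0)$. Then
$$W=c\beta+O(\delta)=O(\Lambda\delta),\qquad\dot Y=W+O(\Lambda\delta^2+\omega).$$
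Both arguments of $P_j$ are $O(\Lambda^{-2})$. Since $P_j$ is odd, its second derivatives there are also $O(\Lambda^{-2})$. Taylor's formula and the definition of $y_0$ therefore give
$$\dot\beta=\delta\,\partial_YP_3(y_0,0)\,Y+\delta\,\partial_\beta P_3(0,0)\,\beta+O(\omega).$$
Also $\dot Y+\dot y_0=W+O(\delta)$, so
$$\frac d{dt}P_2(y_0+Y,0)=\partial_YP_2(0,0)\,W+O(\delta).$$
Combining these relations,
$$\dot Y=W+O(\omega/\sqrt\delta),\qquad\dot W=-\delta\Omega Y-\delta\Gamma W+O(\omega).\tag{11}$$
Here $\Omega=-c\,\partial_YP_3(y_0,0)$ lies between two positive constants, and $|\dot\Omega|\le C\kappa_0\delta$.

*Energy.* The quantity $\mathcal E=W^2+\delta\Omega Y^2+\delta\Gamma YW$ is comparable to $W^2+\delta Y^2$. By (11), for large $\Lambda$,
$$\dot{\mathcal E}=-\delta\Gamma\mathcal E+\delta\dot\Omega Y^2+O(\omega\sqrt{\mathcal E})\le-\tfrac12\delta\Gamma\mathcal E+C\omega\sqrt{\mathcal E}.$$
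Since $\mathcal E(0)\le C\delta^2$,
$$\sqrt{\mathcal E(t)}\le C\delta+C\int_0^te^{-\delta\Gamma(t-t')/4}\,\omega(t')\,dt'\le C'\delta .$$
Thus $|Y|\le C''\sqrt\delta$ and $|\beta|\le C''\delta$, where $C''$ is independent of $\Lambda$, $t$ and the route. Choose $\Lambda>2C''$. The assumed bounds are then never reached, so the estimates hold along the whole route. ∎

The order of the curvature bound is optimal. By (8), under any mask of contrast $\delta$ a sustained fragment has speed $c+O(\delta)$ and $|\dot\theta|\le C\delta$. A turn through a fixed angle therefore needs a path of length at least a constant times $1/\delta$.

## 7. Routing active zones

Take any smooth immersed compact arc, or closed curve, whose self-intersections are finitely many transversal crossings. Let $\Sigma$ consist of the parameters of its ends and crossings. A closed curve is traversed forever, and $\Sigma$ is repeated periodically.

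By compactness and transversality, for some $\vartheta$ every disc about $\gamma(s)$ of radius $\rho\le\vartheta\operatorname{dist}(s,\Sigma)$ meets the curve only in $\gamma([s-2\rho,s+2\rho])$. This property is invariant under scaling. So the curve becomes a route when enlarged by a large constant times $1/\delta$. In particular, a fragment can be stored forever on a circle or a figure of eight.

**Finding 6.** *Operations LEFT and RIGHT can be performed through any angle, with arbitrary precision and arbitrarily faint light. For each $\alpha\in[-\pi,\pi]$ and all small $\delta$ there is a static mask, of contrast $\delta$ and area $O(1/\delta)$, with the following property. Every sustained fragment launched at its entrance as in Finding 5 leaves as a free fragment, with heading changed by $\alpha+O(\delta)$.*

*Proof.* Take a smooth embedded arc whose tangent turns through $\alpha$. Let it end with a straight segment so long that the whole arc lies behind the normal line at its endpoint. Enlarge it to a route of length $O(1/\delta)$ and illuminate its rails. By Finding 5, the fragment reaches the end with heading changed by $\alpha+O(\delta)$.

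After that, while the heading is within $1/2$ of the final tangent, the distance beyond the normal line grows at rate at least $c/2$. So the remaining integral of $\chi$ is bounded, and by (8) the heading changes by only $O(\delta)$ more. Convergence to a free fragment follows as in Finding 4. ∎

## 8. Discussion

In the Oregonator model of [1], static illumination of arbitrarily small contrast is enough to route a fragment. Formula (9) gives the angle of diversion, and rails produce any prescribed turn with error $O(\delta)$. The tracking error does not grow with the length of the route. Unlike the methods of [3,5–7], this needs no blocking walls, no directional feedback and no pattern that moves with the wave.

The mechanism is the inequality $\tau>0$. The fragment is pushed forward by its own inhibitor trail. Light on one side therefore shifts it sideways as well as turning it, and between two rails this shift damps the oscillation.

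The results have limits. They hold for sufficiently small $\epsilon$, and we have not shown that the value $\epsilon=0.03$ used in [1] is small enough. The fragments constructed are slow and nearly round; wide crescents are not covered. The steering arguments use only the existence of an even localised fragment, parts 1 and 2 of Finding 2, and the signs (10), so they apply to any other fragment for which these are verified. Without the dimmer the initial size must be tuned, because the fragment is unstable. We have not treated the operations ERASE and MULTIPLY. Whether a living plasmodium follows rails of light is a question for experiment.
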